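\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\hat\widehat
\let\tilde\widetilde
\let\phi\varphi
\let\epsilon\varepsilon

\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\N{\mathbf{N}}
\newcommand\A{\mathbf{A}}
\newcommand\B{\mathbf{B}}
\newcommand\D{\mathbf{D}}
\newcommand\PP{\mathbf{P}}
\newcommand\G{\mathcal{G}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\Qp{{\Q_p}}
\newcommand\Cp{{\mathbf{C}_p}}
\newcommand\Qpbar{{\overline{\Q}_p}}
\newcommand\Gm{{\mathbf{G}_{\mathrm{m}}}}
\newcommand\Ga{{\mathbf{G}_{\mathrm{a}}}}
\newcommand\Bt{{\widetilde{\mathbf{B}}}}
\newcommand\rig{\mathrm{rig}}
\newcommand\dR{\mathrm{dR}}
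\newcommand\crys{\mathrm{crys}}
\newcommand\cycl{\mathrm{cycl}}
\newcommand\la{\mathrm{la}}
\newcommand\pa{\mathrm{pa}}
\newcommand\an{\mathrm{an}}
\newcommand\Bdrplus{{\B_{\dR}^+}}
\newcommand\Btrigplus{{\Bt_{\rig}^+}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\Frac{\mathrm{Frac}}
\newcommand\Ad{\mathrm{Ad}}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\title{Finiteness of locally analytic vectors in crystalline rings of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
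We prove a Liouville theorem for the pro-analytic vectors of the extended Robba ring of an arbitrary totally ramified $p$-adic Lie extension: those whose derivatives have growth order at most $h$ form a finite dimensional space, made of crystalline periods. It follows that, for every infinitely ramified $p$-adic Lie extension, the locally analytic vectors of $\B_e$ are Galois-finite, and we obtain the optimal bound for their dimension in each step of the filtration. For the extensions cut out by potentially crystalline representations, we show with no growth condition that the locally analytic vectors of $\Bt^{[0,r]}$ and of $\Btrigplus$ are convergent series of crystalline periods. Finally, we answer a question of Poyeton on the role played by the cyclotomic extension.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$, with absolute Galois group $\G_K$ and maximal unramified subfield $K_0$. Let $K_\infty/K$ be an infinitely ramified Galois extension whose group $\Gamma_K=\G_K/H_K$ is a $p$-adic Lie group, with Lie algebra $\fg$.

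The $H_K$-invariants of Fontaine's rings are very large. When $K_\infty$ is the cyclotomic extension, Sen theory and the theory of $(\phi,\Gamma)$-modules replace them by fields of algebraic numbers or by rings of power series in one variable. Sen did this by keeping the vectors whose orbit spans a finite dimensional space \cite{Sen80}. Berger and Colmez showed that there are too few of these once $\dim\Gamma_K\geq 2$, and that one should keep all the locally analytic vectors, which they computed in $\hat{K_\infty}$ \cite{BC16}. One would like to carry out the same computation in the other rings of periods.

For $\Bdrplus$ this has been done, for every $K_\infty$, by Gao, Porat and Poyeton \cite{GPP26}. For the rings that carry a Frobenius, explicit answers are known for particular towers. Berger treated the Lubin-Tate extensions \cite{Ber16}, and Gao and Poyeton the false Tate curve extension \cite{GP21}; see also Porat's work \cite{Por24} on extensions containing a twisted cyclotomic one. In \cite{Poy22}, Poyeton showed that the locally analytic vectors of $\Btrigplus$ in the cyclotomic case are the entire functions of $t$, proved the Lubin-Tate analogue, and related these results to Colmez's modules $D\boxtimes\{0\}$ \cite{Col14}. He also showed that the locally analytic vectors of $\Bt^{[0,r]}$ are constant for the anticyclotomic extension of $\Q_{p^2}$, and asked whether an extension which contains no unramified twist of the cyclotomic extension can have nonconstant locally analytic vectors in all the rings $\Bt^I$. Wei \cite{Wei26} has since found nonconstant overconvergent locally analytic vectors in the anticyclotomic case, so the intervals containing $0$ behave differently from the others.

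Each of these computations relies on explicit variables adapted to the tower. Our first result needs none. It says that, in the presence of a Frobenius or of a growth condition, locally analytic vectors are finite after all.

Let $|\cdot|_s$ be the Gauss norms on $\Bt_{\rig}^\dagger$, normalized so that $|\phi(x)|_{ps}=|x|_s$, and let $V$ be a $p$-adic representation of $\G_K$. An element $x$ of $\Bt_{\rig}^\dagger\otimes_{\Qp}V$ has \emph{order} $\leq h$ if $|x|_s=O(s^h)$ as $s\to+\infty$. For instance $t$ has order $1$. We say that $x$ is \emph{finite} if its $\G_K$-orbit spans a finite dimensional $\Qp$-vector space. Put
\[
\PP_h(V)=\left\{x\in(\Bt_{\rig}^\dagger\otimes_{\Qp}V)^{H_K,\pa} : u(x)\text{ has order}\leq h\text{ for all }u\in U(\fg)\right\},
\]
where $\pa$ stands for the pro-analytic vectors.

\begin{itheo}\label{theoA}
Let $K_\infty/K$ be a totally ramified $p$-adic Lie extension of dimension $d\geq1$.
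\begin{enumerate}
\item For every $h\geq 0$, we have
\[
\dim_{K_0}\PP_h(V)\leq \dim V\cdot\binom{\lceil (d+1)h\rceil+d}{d}.
\]
\item For $x\in(\Bt_{\rig}^\dagger\otimes_{\Qp}V)^{H_K,\pa}$, the following are equivalent: \textup{(a)} $x\in\PP_h(V)$ for some $h$; \textup{(b)} $x$ is finite; \textup{(c)} the $\phi^n(x)$, $n\geq0$, span a finite dimensional $K_0$-vector space. Such an $x$ belongs to $\Btrigplus\otimes_{\Qp}V$.
\end{enumerate}
\end{itheo}

The finite vectors are classical objects. They are the coordinates of the elements of $\D_{\crys}^+(U\otimes V)=(\Btrigplus\otimes U\otimes V)^{\G_K}$, where $U$ runs through the finite dimensional representations of $\Gamma_K$. Thus the pro-analytic eigenvectors of $\phi$ for a given eigenvalue form a finite dimensional space, whatever the dimension of $\Gamma_K$, and they all come from crystalline periods. This determines the locally analytic vectors of $\B_e=\B_{\crys}^{\phi=1}$.

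\begin{itheo}\label{theoB}
Let $K_\infty/K$ be a $p$-adic Lie extension whose inertia group has dimension $d\geq 1$. For every $k\geq0$, we have
\[
\dim_{\Qp}(\Fil^{-k}\B_e\otimes_{\Qp}V)^{H_K,\la}\leq\dim V\cdot\binom{(d+1)k+d}{d}.
\]
In particular, the locally analytic vectors of $(\B_e\otimes_{\Qp}V)^{H_K}$ are its finite vectors. For each $d$ there is an extension for which equality holds for all $k$ when $V$ is trivial.
\end{itheo}

We then turn to the rings $\Bt_K^{[0,r]}=(\Bt^{[0,r]})^{H_K}$, in which no growth condition makes sense. We say that $K_\infty/K$ is \emph{of crystalline type} if it is contained in the extension cut out by a potentially crystalline representation. This covers all abelian extensions, and all subextensions of the $p$-power division tower of an abelian variety with potentially good reduction. An element of $\Btrigplus$ is \emph{pure of slope $h$} if it lies in an isoclinic sub-isocrystal of slope $h$.

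\begin{itheo}\label{theoC}
Let $K_\infty/K$ be totally ramified and of crystalline type, and let $f\in(\Bt_K^{[0,r]})^{\la}$. There exist an integer $a\geq1$ and finite vectors $f_h\in\Bt_{\rig,K}^+$, pure of slope $h\in\frac1a\N$, such that
\[
f=\sum_h f_h\quad\text{in }\Bt^{[0,r']}\text{ for some }r'>0.
\]
They are characterized by the estimates $|f-\sum_{h'\leq h}f_{h'}|_s=o(s^h)$ as $s\to0$. If $f\in(\Bt_{\rig,K}^+)^{\la}$, then the series converges in $\Btrigplus$.
\end{itheo}

In the cyclotomic case this is the expansion in powers of $t$, and in the anticyclotomic case only $f_0$ survives. We can now answer Question 1 of \cite{Poy22}.

\begin{itheo}\label{theoD}
\begin{enumerate}
\item If $K_\infty/K$ is abelian and totally ramified, then $(\Bt_K^{[0,r]})^{\la}\neq K_0$ if and only if, after a finite extension of $K$, the field $K_\infty$ contains an unramified twist of the cyclotomic extension.
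\item There is a totally ramified extension $K_\infty/K$ with semisimple Lie algebra, which therefore contains no such twist, such that $(\Bt_K^I)^{\la}$ contains nonconstant elements for every compact interval $I\subset[0,+\infty[$.
\end{enumerate}
\end{itheo}

We do not describe the vectors of infinite order in the Robba ring, nor the rings $(\Bt_K^{[0,r]})^{\la}$ for towers which are not of crystalline type. The examples of \S\ref{sub limits} show that new phenomena occur in both situations.

Let us explain the proofs. The Sen operator $\Theta$ kills $\hat{K_\infty}^{\la}$, so a lift of $\Theta$ can be divided by $t$, as Berger does with $\nabla$ in \cite{Ber02}. The resulting vector fields form a modification of $\OO\otimes\fg$ on the Fargues-Fontaine curve, and a theorem of Sen forces this modification to be the ample bundle $\OO(1/d)$. A Wronskian of $N$ independent vectors is then too small to exist when $N$ is large. The model for this argument is Hartshorne's finiteness theorem along a subvariety with ample normal bundle \cite{Har68}. In one variable, Wronskians over the Robba ring were used in \cite{Ber05}, and finiteness results for Frobenius-invariant meromorphic functions are proved in \cite{Wei26}.

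For theorem \ref{theoC}, we show that the action of $\fg$ integrates to an action of the whole algebraic monodromy group, at the cost of shrinking $r$. For the Hodge-Tate cocharacter this can be done by hand near the zeros of $t$. The three circles inequality then spreads the estimate, as in the theory of separately analytic functions \cite{Sic69}. Once the group acts, $f$ becomes an analytic function of the period matrix.

\section*{Structure of the paper}
In \S\ref{sec rings} we collect what we need about rings of periods. In \S\ref{sec sen} we recall the properties of the Sen operator and construct the vector fields. Theorems \ref{theoA} and \ref{theoB} are proved in \S\ref{sec liouville}, and theorem \ref{theoC} in \S\ref{sec crys}. The last section contains the proof of theorem \ref{theoD} and some examples.

\section{Rings of periods}\label{sec rings}

Let $F=W(\overline{\mathbf F}_p)[1/p]\subset\Cp$. From now on $K$ may be a finite extension either of $\Qp$ or of $F$. The proofs take place over $F$. Unadorned tensor products are over $\Qp$.

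\subsection{The rings $\Bt^I$}
Put $r_n=p^{n-1}(p-1)$ for $n\in\Z$. For $s>0$, the Gauss norm of $x=\sum p^k[x_k]$ is $|x|_s=\sup_k p^{-k}|x_k|^{r_0/s}$. We use the rings $\Bt^I$ of \cite{Ber02,Poy22}, obtained by completing for the norms $|\cdot|_s$ with $s\in I$. Thus $\Bt^{[0,r]}$ is the completion of $\Bt^+$ for $|\cdot|_r$, and
\[
\Btrigplus=\Bt^{[0,+\infty[},\qquad \Bt_{\rig}^{\dagger,r}=\Bt^{[r,+\infty[},\qquad \Bt_{\rig}^\dagger=\bigcup_{r>0}\Bt_{\rig}^{\dagger,r}.
\]
If $r_n\in I$, we let $\iota_n:\Bt^I\to\Bdrplus$ be $\phi^{-n}$ followed by the natural map.

Every finite extension $L$ of $F$ is of the form $EF$ with $E/\Qp$ finite. We put
\[
\cB_L^I=L\otimes_F\Bt^I=E\otimes_{E_0}\Bt^I.
\]
These are the rings attached to $E$ in \cite{FF18}, and the Gauss norms extend to them. If $a$ is a multiple of $[E_0:\Qp]$, we write $q=p^a$ and $\phi_q=1\otimes\phi^a$. The following facts can be found in \cite{Ber02} and \cite[Ch.\ 1, 2 and 4]{FF18}.

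\begin{itemize}
\item[(R1)] The $|\cdot|_s$ are multiplicative Galois-invariant norms, and $|\phi_q(x)|_{qs}=|x|_s$. If $x\neq0$, then $\log|x|_s$ is a convex function of $1/s$. It is nondecreasing in $s$ if $0\in I$.
\item[(R2)] Let $I\subset\,]0,+\infty[$ be compact. The ring $\cB_L^I$ is a principal ideal domain, and a nonzero element is a unit on every compact subinterval which avoids a certain finite set. If $r_0\in I$, then $\cB_L^I\to\Bdrplus$ is injective.
\item[(R3)] An element $x$ of $\Bt_{\rig}^{\dagger,r}[1/t]$ lies in $\Bt_{\rig}^{\dagger,r}$ if $\iota_n(x)\in\Bdrplus$ whenever $r_n\geq r$.
\item[(R4)] We have $(\Bt_{\rig}^\dagger)^{\phi^a=p^b}=(\Btrigplus)^{\phi^a=p^b}$, and $\Fil^{-k}\B_e$ is the Banach space $t^{-k}(\Btrigplus)^{\phi=p^k}$.
\end{itemize}

Two consequences of (R1) will be used. First, by convexity, if $x\in\Bt_{\rig}^\dagger$ and $|x|_s\to0$ as $s\to+\infty$, then $x=0$. Second, if $x\neq0$ is pure of slope $h$, then $|x|_s/s^h$ is bounded above and below on $]0,+\infty[$. Indeed, some $p^{-ah}\phi^a$ is a bijection of a lattice in the isocrystal generated by $x$.

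\begin{lemm}\label{lemm invariants}
If $K/F$ is finite and $I=[s_1,s_2]$, with $0<s_1<s_2$ rational, then $(\Bt^I)^{\G_K}=F$.
\end{lemm}
\begin{proof}
Applying a power of $\phi$, we may assume that $s_1$ is large. By \cite[Prop.\ 1.1.12]{Ber08}, $\Bt^I$ satisfies the Tate-Sen conditions for the cyclotomic extension, with normalized traces $R_n$ onto $\phi^{-n}(\B_K^{p^nI})$. Here $\B_K^{p^nI}$ is the ring of functions on an annulus over $F$. If $x$ is invariant, then so is $x-R_n(x)$, which vanishes for $n\gg0$ by the third Tate-Sen condition. Hence $\phi^n(x)$ is a function on an annulus killed by the nonzero derivation $\nabla=t\partial$, and it is constant.
\end{proof}

\subsection{Small discs around $\theta$}
We need some norms on the convergent part of $\Bdrplus$ (compare \cite{GW26}). Let $L/F$ be finite, with uniformizer $\pi$. Let $\A_L^+=\OO_L\otimes_{\OO_F}\tilde\A^+$, and let $\omega=[\tilde\pi]-\pi$, which generates the kernel of $\theta:\A_L^+\to\OO_{\Cp}$. By lifting an orthonormal basis, we get an $\OO_L$-linear section $\sigma$ of $\theta$. Every $y\in\Bdrplus$ is uniquely a sum $\sum_{k\geq0}\sigma(c_k)\omega^k$ with $c_k\in\Cp$. Let $|c|_L$ be the least $|b|$ such that $b\in L$ and $c\in b\OO_{\Cp}$, so that $|c|\leq|c|_L\leq p|c|$. For $0<\epsilon<1$, put
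\[
\Lambda_{L,\epsilon}=\{y : |c_k|_L\epsilon^k\to0\},\qquad \|y\|_\epsilon=\sup_k|c_k|_L\epsilon^k.
\]

\begin{lemm}\label{lemm discs}
\begin{enumerate}
\item $\Lambda_{L,\epsilon}$ is a Banach algebra with a continuous isometric action of $\G_L$. It maps continuously to $\Bdrplus$, and contractively to $\Lambda_{L',\epsilon}$ if $L\subset L'$.
\item $\log\|y\|_\epsilon$ is a convex function of $\log\epsilon$, and $\|y\|_\epsilon\to|\theta(y)|_L$ as $\epsilon\to0$. If $y\in t^k\Bdrplus$ and $\epsilon'\leq\epsilon$, then $\|y\|_{\epsilon'}\leq(\epsilon'/\epsilon)^k\|y\|_\epsilon$.
\item If $s\geq r_0$ and $\epsilon=|\pi|^{r_0/s}$, then $\Lambda_{L,\epsilon}=\cB_L^{[0,s]}$, with equivalent norms.
\item Each element of $\cB_L^{[0,r_0]}[1/t]\cap\Bdrplus$ lies in $\Lambda_{L,\epsilon}$ for $\epsilon$ small enough.
\end{enumerate}
\end{lemm}
\begin{proof}
The elements of $\A_L^+$ have all their coefficients $c_k$ in $\OO_{\Cp}$. Hence $\|y\|_\epsilon$ is the least value of $\sup_k|b_k|\epsilon^k$ over all expansions $y=\sum b_ky_k\omega^k$ with $b_k\in L$ and $y_k\in\A_L^+$. This gives (1), and (2) is read off from the definition.

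For (3), it is enough to compare the norms on $\A_L^+[1/p]$. We have $|\omega|_s\leq\epsilon$, so that $|y|_s\leq\|y\|_\epsilon$. Conversely $\|[\tilde\pi]\|_\epsilon\leq\epsilon$. Dividing a Teichm\"uller element $[x]$ by the largest possible power of $[\tilde\pi]$, we get $\|[x]\|_\epsilon\leq\epsilon^{-1}|[x]|_s$. Hence $\|y\|_\epsilon\leq\epsilon^{-1}|y|_s$ for $y=\sum\pi^k[x_k]$.

Finally, division by $\omega$ shifts the coefficients, and (2) shows that $t/\omega$ is a unit of $\Lambda_{L,\epsilon}$ for $\epsilon$ small. This gives (4).
\end{proof}

\section{Locally analytic vectors and the Sen operator}\label{sec sen}

\subsection{Locally and pro-analytic vectors}
We follow \cite{Eme17} and \cite[\S2]{Ber16}. Let $(\Gamma_n)$ be a fundamental system of open subgroups of $\Gamma_K$ which are the $\Qp$-points of affinoid groups $G_n$, isomorphic to polydiscs. A vector $f$ of a Banach representation $M$ is $\Gamma_n$-analytic if $g\mapsto g(f)$ is the restriction of an element $O_f$ of $\OO(G_n)\hat\otimes M$. These vectors form a Banach space for the norm of $O_f$. The group $G_n$ acts on this space analytically and isometrically, and $\fg$ acts on it by bounded operators.

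A vector of a Fr\'echet representation $\varprojlim M_i$ is pro-analytic if its image in each $M_i$ is $\Gamma_n$-analytic for some $n$. It is locally analytic if $n$ can be chosen independently of $i$. For increasing unions of Banach or Fr\'echet spaces, one takes the union. Finite vectors are locally analytic.

\subsection{The Sen operator}\label{sub sen}
In the rest of this section, $K$ is finite over $F$. There is an element $\Theta\in(\Cp\otimes\fg)^{\G_K}$ which acts on $\Cp\otimes U$ as the Sen operator of $U$, for every representation $U$ of $\Gamma_K$. We normalize Sen operators so that $\Qp(1)$ has weight $1$. We use two theorems about $\Theta$.

\begin{itemize}
\item[(S1)] If $\mathfrak h$ is a $\Qp$-subspace of $\fg$ and $\Theta\in\Cp\otimes\mathfrak h$, then $\mathfrak h=\fg$ \cite[\S3.2]{Sen80}.
\item[(S2)] As a differential operator, $\Theta$ kills $\hat{K_\infty}^{\la}$ (\cite[\S6]{BC16}; see \cite[\S1.2 and \S3]{GPP26} for the setting of a perfect residue field).
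\end{itemize}

Given a representation $V$ of $\G_K$, let $L_\infty$ be the compositum of $K_\infty$, of $K(\mu_{p^\infty})$ and of the extension cut out by $V$. Let $\fl$ be the Lie algebra of $\Gal(L_\infty/K)$. The map $\fl\to\fg$ is onto and sends the Sen operator $\Theta_L$ of $L_\infty$ to $\Theta$. Let $\B_{\pa}^+$ be the ring of pro-analytic vectors of $(\Bdrplus)^{\Gal(\overline K/L_\infty)}$.

Multiplication by $t$ is a closed embedding of $(\Bdrplus/t^k)(1)$ into $\Bdrplus/t^{k+1}$, so that $\B_{\pa}^+\cap t\Bdrplus=t\B_{\pa}^+$. The inverse of a locally analytic unit is locally analytic \cite[Lemme 2.5]{BC16}. Hence $\B_{\pa}^+$ is a discrete valuation ring with uniformizer $t$, and $\fl$ acts by derivations on its fraction field $\B_{\pa}$.

\begin{lemm}\label{lemm lift}
\begin{enumerate}
\item The operator $\Theta_L$ has a lift $\tilde\Theta\in\B_{\pa}^+\otimes\fl$. For all $k$, the operator $\tilde\Theta-k$ sends $t^k\B_{\pa}^+$ into $t^{k+1}\B_{\pa}^+$. In particular, $t^{-1}\tilde\Theta$ is a derivation of $\B_{\pa}^+$.
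\item An element of $\B_{\pa}$ which is killed by $\fl$ is algebraic over $K$.
\end{enumerate}
\end{lemm}
\begin{proof}
Since $\Theta_L$ is $\G_K$-invariant, it belongs to $\D_{\mathrm{Sen}}(\fl)$. Lift it to Fontaine's module $\D_{\mathrm{Dif}}^+(\fl)$ \cite{Fon04}. The elements of this module are pro-analytic for the cyclotomic group, so that the lift has its coordinates in $\B_{\pa}^+$. We have $\tilde\Theta(\B_{\pa}^+)\subset t\B_{\pa}^+$ by (S2), and $\tilde\Theta(t)\equiv t\bmod t^2$. This proves (1).

If $x\in t^{-a}\B_{\pa}^+$ is killed by $\fl$ and $b\geq1$, then the image of $x$ in $t^{-a}\Bdrplus/t^b\Bdrplus$ is fixed by an open subgroup of $\G_K$. By Tate's theorem it lies in $\overline K$. It is then independent of $b$, and (2) follows.
\end{proof}

\subsection{Vector fields on the Fargues-Fontaine curve}
Consider the lattice
\[
\cT_{\dR}^+=\left\{\eta\in t^{-1}\Bdrplus\otimes\fg : \theta(t\eta)\in\Cp\cdot\Theta\right\}.
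\]
It is generated over $\Bdrplus$ by the images of $\fl$ and of $t^{-1}\tilde\Theta$.

\begin{prop}\label{prop fields}
Let $d=\dim\fg$. There exist $\partial_1,\ldots,\partial_d\in t^{-1}\Btrigplus\otimes\fg$, linearly independent over $\Frac(\Btrigplus)$, such that $\phi^d(\partial_i)=p^{-1}\partial_i$ and $\iota_n(\partial_i)\in\cT_{\dR}^+$ for all $n\in\Z$. In particular, $|\partial_i|_s=O(s^{-1/d})$.
\end{prop}
\begin{proof}
Let $\cT$ be the vector bundle on the Fargues-Fontaine curve which agrees with $\OO\otimes\fg$ away from $\infty$, and whose completed stalk at $\infty$ is $\cT_{\dR}^+$. It has rank $d$, and it has degree $1$ because $\Theta\neq0$. By \cite[Thm.\ 8.2.10]{FF18}, it is a direct sum of bundles $\OO(\lambda)$. No $\lambda$ is negative, since global sections generate $\cT$ generically.

If some $\lambda$ were zero, there would be a nonzero map $\cT\to\OO$. As $H^0(\OO)=\Qp$, its restriction to $\OO\otimes\fg$ would come from a nonzero linear form $\ell:\fg\to\Qp$. We would have $\ell(\cT_{\dR}^+)\subset\Bdrplus$, that is $\ell(\Theta)=0$, contrary to (S1). All the summands therefore have positive degree, and $\cT\simeq\OO(1/d)$.

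Let $B=\Bt^{]0,+\infty[}$. In the equivalence between vector bundles and $\phi$-modules over $B$ \cite[\S11.1]{FF18}, the bundle $\cT$ corresponds to the module of those $\eta\in t^{-1}B\otimes\fg$ such that $\iota_n(\eta)\in\cT_{\dR}^+$ for all $n$. This module thus has a basis $(\partial_i)$ with $\phi^d(\partial_i)=p^{-1}\partial_i$. The coordinates of $t\partial_i$ lie in $\Btrigplus$ by (R4), and the last assertion follows from (R1).
\end{proof}

In the cyclotomic case, one can take $\partial_1=\nabla/t$.

\section{A Liouville theorem for pro-analytic vectors}\label{sec liouville}

\subsection{Wronskians}
We keep the notation of \S\ref{sub sen}, with $K$ finite over $F$. Let $x_1,\ldots,x_N$ be elements of $(\Bt_{\rig}^{\dagger,r}\otimes V)^{H_K,\pa}$ which are linearly independent over $F$, and let $\mathcal M=\Frac(\Bt_{\rig}^{\dagger,r})$. For $\ell\in V^*$ and $u\in U(\fg)$, consider the row
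\[
[\ell,u]=\big(\ell(ux_1),\ldots,\ell(ux_N)\big)\in\mathcal M^N.
\]
We extend this notation linearly to $u\in\mathcal M\otimes U(\fg)$. Products in $\mathcal M\otimes U(\fg)$ are taken with $\mathcal M$ central, so they are not composites of differential operators. Let $S_j\subset\mathcal M^N$ be the span of the rows for which $u$ has degree $\leq j$, and let $S_{-1}=0$.

If $r_n\geq r$, we denote by $[\ell,u]_n$ and $S_{j,n}\subset\B_{\dR}^N$ the objects defined in the same way, over $\B_{\dR}$, from the $\iota_n(x_i)$. For $u\in U(\fg)$ the entries of $[\ell,u]_n$ lie in $\B_{\pa}^+$, and for $\xi\in\fl$ we have
\begin{equation}\label{eq leibniz}
\xi([\ell,u]_n)=[\xi\ell,u]_n+[\ell,\xi u]_n.
\end{equation}

\begin{lemm}\label{lemm span}
We have $S_j=\mathcal M^N$ for $j\gg0$.
\end{lemm}
\begin{proof}
If not, there is a nonzero $c\in\B_{\pa}^N$ orthogonal to all the rows $[\ell,u]_n$. Choose one with minimal support and with one entry equal to $1$. By \eqref{eq leibniz}, $\xi(c)$ is again orthogonal to all the rows, and it has smaller support. Hence $\fl$ kills $c$, and the $c_i$ lie in a finite extension $L$ of $F$ by lemma \ref{lemm lift}. Taking $u=1$ gives $\sum c_i\iota_n(x_i)=0$. Since the $\phi^{-n}(x_i)$ are independent over $F$, this contradicts the injectivity in (R2).
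\end{proof}

\begin{lemm}\label{lemm integral}
If $\eta_1,\ldots,\eta_j\in\cT_{\dR}^+$ and $\ell\in V^*$, then $[\ell,\eta_1\cdots\eta_j]_n\in(\Bdrplus)^N+S_{j-1,n}$.
\end{lemm}
\begin{proof}
By multilinearity, we may assume that each $\eta_i$ is the image of some $\delta_i\in\fl\cup\{t^{-1}\tilde\Theta\}$. The $\delta_i$ are derivations of $\B_{\pa}^+$, so that $\delta_1\circ\cdots\circ\delta_j([\ell,1]_n)$ has its entries in $\B_{\pa}^+$. By \eqref{eq leibniz}, the Leibniz rule and induction on $j$, this vector is congruent to $[\ell,\eta_1\cdots\eta_j]_n$ modulo the $\B_{\pa}$-span of the rows of degree $<j$.
\end{proof}

\begin{prop}\label{prop wronskian}
Let $n_j=\dim S_j/S_{j-1}$. If the $x_i$ belong to $\PP_h(V)$, then
\[
\sum_j jn_j\leq dhN.
\]
\end{prop}
\begin{proof}
The quotient $S_j/S_{j-1}$ is spanned by the rows $[\ell,\partial_1^{k_1}\cdots\partial_d^{k_d}]$ with $k_1+\cdots+k_d=j$. For each $j$, choose $n_j$ of them which form a basis of this quotient. By lemma \ref{lemm span} we get $N$ rows in all, and their determinant $w$ is a nonzero element of $\Bt_{\rig}^{\dagger,r}[1/t]$.

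Let $n$ be such that $r_n\geq r$. The images under $\iota_n$ of the chosen rows of degree $<j$ span $S_{j-1,n}$. By lemma \ref{lemm integral}, a unipotent triangular change of rows therefore makes all the entries integral, and $\iota_n(w)\in\Bdrplus$. By (R3), we have $w\in\Bt_{\rig}^{\dagger,r}$.

By proposition \ref{prop fields}, the entries of a chosen row of degree $j$ have norm $O(s^{h-j/d})$. Hence $|w|_s=O(s^{Nh-\sum jn_j/d})$. Since $w\neq0$, the exponent cannot be negative.
\end{proof}

\subsection{Finite vectors}
\begin{proof}[Proof of theorem \ref{theoA}]
We prove the theorem for $K$ finite over $\Qp$ or over $F$. In the first case $F^{H_K}=K_0$, so that $H_K$-invariant vectors which are independent over $K_0$ remain so over $F$. Moreover $\Gal(K_\infty F/KF)=\Gamma_K$. For (1), we may thus assume that $K$ is finite over $F$.

Let $x_1,\ldots,x_N\in\PP_h(V)$ be independent. We have $\sum n_j=N$ and $n_j\leq b_j$, where $b_j=\dim V\cdot\binom{j+d-1}{d-1}$. Put $m=\lceil(d+1)h\rceil$ and $c=dm/(d+1)$, so that $c\geq dh$. The average degree of the monomials of degree $\leq m$ in $d$ variables is $c$, which means that $\sum_{j\leq m}(j-c)b_j=0$. Proposition \ref{prop wronskian} now gives
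\begin{align*}
0\geq\sum_j(j-c)n_j&=\sum_{j\leq m}(j-c)(n_j-b_j)+\sum_{j>m}(j-c)n_j\\
&\geq(m+1-c)\Big(N-\sum_{j\leq m}b_j\Big).
\end{align*}
Hence $N\leq\sum_{j\leq m}b_j=\dim V\cdot\binom{m+d}{d}$, which is (1).

The space $\PP_h(V)$ is stable under $\phi$ and $\Gamma_K$. So (a) implies (c), and it implies (b) if $K_0$ is finite over $\Qp$. If $K_0=F$, then by the Dieudonn\'e-Manin theorem $x$ is an $F$-linear combination of elements of spaces $\PP_h(V)^{\phi^a=p^b}$. These are $\Gamma_K$-stable and finite dimensional over $\Qp$, so (b) holds again.

Assume (b), and let $U$ be the span of the orbit of $x$. The space $\Hom_{\G_K}(U,\Bt_{\rig}^\dagger\otimes V)$ is stable under $\phi$. Any finite dimensional subspace of it embeds in $\D_{\dR}(U^*\otimes V)$ by $\iota_n$ for $n\gg0$, so it has finite dimension over $K_0$. This gives (c).

Assume (c). The $F$-span of the $\phi^n(x)$ is an isocrystal, and it lies in $\Btrigplus\otimes V$ by (R4). Let $h\geq0$ be an upper bound for its slopes. If $u\in U(\fg)$, then the isocrystal generated by $u(x)$ is a quotient of this one, so $u(x)$ has order $\leq h$. This gives (a).
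\end{proof}

\subsection{Locally analytic vectors of $\B_e$}
\begin{proof}[Proof of theorem \ref{theoB}]
By (R4), multiplication by $t^k$ identifies the Banach representations $\Fil^{-k}\B_e\otimes V$ and $(\Btrigplus)^{\phi=p^k}\otimes V(-k)$. An $H_K$-invariant locally analytic vector of the latter is locally analytic for the inertia group. All its derivatives satisfy $\phi=p^k$, so they have order $\leq k$. It thus belongs to the space $\PP_k(V(-k))$ of the extension $K_\infty F/KF$. Solutions of $\phi=p^k$ which are independent over $\Qp$ are independent over $F$, and the bound follows from theorem \ref{theoA}. The spaces in question are $\Gamma_K$-stable, so their elements are finite.

For the last assertion, let $K$ be the unramified extension of $\Qp$ of degree $d+1$. Let $\chi_p:\G_K\to\OO_K^\times$ be the Lubin-Tate character attached to $p$, and let $K_\infty$ be the extension with group $\OO_K^\times/\Z_p^\times$, which has dimension $d$. Let $t_0\in(\Btrigplus)^{\phi^{d+1}=p}$ be the period of $\chi_p$, and let $t_i=\phi^i(t_0)$. We have $g(t_i)=\phi^i(\chi_p(g))t_i$ and $t_0\cdots t_d\in\Q_p^\times t$. The elements
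\[
t^{-k}t_0^{k_0}\cdots t_d^{k_d},\qquad k_i\geq0,\quad k_0+\cdots+k_d=(d+1)k,
\]
are fixed by $H_K$ and by $\phi^{d+1}$, and $\Gamma_K$ acts on them by distinct characters. Their $K$-span has dimension $\binom{(d+1)k+d}{d}$ and is stable under $\phi$. By Galois descent, its $\phi$-invariants form a $\Qp$-subspace of $(\Fil^{-k}\B_e)^{H_K,\la}$ of the same dimension.
\end{proof}

\section{Extensions of crystalline type}\label{sec crys}

Until the proof of theorem \ref{theoC} at the end of this section, $K$ is finite over $F$ and $K_\infty$ is cut out by a crystalline representation $W$. We are free to replace $K$ by a finite extension. Let $G\subset\GL(W)$ be the Zariski closure of $\Gamma_K$, which we may assume to be connected. By \cite{Sen73}, $\Gamma_K$ is open in $G(\Qp)$, and $\Theta$ is the derivative of the Hodge-Tate cocharacter $\mu:\Gm\to G_{\Cp}$. We write $g$ both for an element of $\G_K$ and for its image in $G(\Qp)$.

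Fix a basis of $W$, and take for $G_n$, $n\gg0$, the affinoid subgroup of $G$ defined by $|x-1|\leq p^{-n}$. Put
\[
A_{n,r}=(\Bt_K^{[0,r]})^{\Gamma_n-\an},\qquad\cA_{n,r}=\Cp\hat\otimes_FA_{n,r},
\]
and denote the norms of these spaces by $\|\cdot\|_{n,r}$. The map $\phi:A_{n,r}\to A_{n,pr}$ is a bijective isometry. In particular, $\phi$ is a contraction of $A_{n,r}$.

\subsection{The period matrix}
Let $T$ be a maximal torus of $G_{\Qpbar}$, and let $M\supset T$ be a Levi subgroup. We call a cocharacter of $G_{\Cp}$ \emph{special} if it is conjugate to $\sigma(\mu)$ for some $\sigma$ in the Weil group of $\Qp$.

\begin{lemm}\label{lemm generate}
The images of the $\sigma(\mu)$ generate $G(\Cp)$. The special cocharacters of $T$ span $X_*(T)\otimes_{\Z}\Q$.
\end{lemm}
\begin{proof}
The $\Cp$-span of the $\sigma(\Theta)$ is stable under $\G_{\Qp}$, so it is defined over $\Qp$. By (S1) it is $\Cp\otimes\fg$. A family of connected algebraic subgroups generates an algebraic subgroup, and the first assertion follows.

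Let $\alpha\in X^*(T)$ be orthogonal to the special cocharacters of $T$. These form a set stable under the Weyl group. They are therefore orthogonal to all the weights of the irreducible representation of $G$ with extremal weight $\alpha$. The $\sigma(\mu)$ act trivially on this representation, so that $\alpha=0$.
\end{proof}

The next lemma is a form of Wintenberger's lifting theorem \cite{Win95}.

\begin{lemm}\label{lemm isogeny}
After enlarging $K$ and replacing $G$ by an isogenous cover, we may assume that $X_*(T)$ is generated by the coroots of $M$ and by the special cocharacters.
\end{lemm}
\begin{proof}
Let $\pi_1(G)$ be the quotient of $X_*(T)$ by the coroot lattice. The special cocharacters generate a Galois-stable subgroup of finite index of $\pi_1(G)$. This subgroup is $\pi_1(G')$ for an isogeny $G'\to G$ over $\Qp$, and $\mu$ lifts to $G'$. The map $G'(\Qp)\to G(\Qp)$ is a local isomorphism, so after enlarging $K$ the Galois representation lifts to $G'(\Qp)$. The lift is Hodge-Tate, because its Sen operator is the derivative of a cocharacter.

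The obstruction for a Hodge-Tate representation to be de Rham is Fontaine's nilpotent operator on $\D_{\mathrm{pdR}}$ \cite{Fon04}. The obstruction for a de Rham representation to be potentially crystalline is the monodromy operator on $\D_{\mathrm{pst}}$ \cite{Ber02}. Each of them is a tensor derivation of a fibre functor on the representations of $G'$, hence an element of the Lie algebra of a form of $G'$. Each vanishes on $W$, on which this Lie algebra acts faithfully. We can thus enlarge $K$ again and replace $W$ by a faithful representation of $G'$.
\end{proof}

We make this assumption from now on. By Steinberg's theorem, the fibre functors $\D_{\crys}$ and $F\otimes-$ on the representations of $G$ are isomorphic. By \cite[\S4]{Kot85} (see also \cite[1.8 and 1.9]{RZ96}), the isomorphism can be chosen so that the Frobenius satisfies a decency equation. The comparison isomorphism is then a matrix $Q\in G(\Btrigplus[1/t])$ such that
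\begin{equation}\label{eq period}
g(Q)=Qg\quad(g\in\G_K),\qquad\phi^a(Q)=\nu(p)Q,
\end{equation}
for some $a\geq1$ and some cocharacter $\nu$ of $G$ defined over $\Q_{p^a}$. The pair $(a,\nu)$ can be replaced by any positive multiple.

Enlarging $K$, we can split the Hodge filtration by a cocharacter of $G_K$. This gives a cocharacter $\mu_{\dR}$ such that $b=Q^{-1}\mu_{\dR}(t)$ lies in $G(\Bdrplus)$. Put
\[
\tilde\mu=Q^{-1}\mu_{\dR}Q=b\,\mu_{\dR}\,b^{-1}.
\]
We have $g(\tilde\mu)=g^{-1}\tilde\mu g$. The relation $g(b)=g^{-1}b\,\mu_{\dR}(\chi_{\cycl}(g))$ shows that $\theta(\tilde\mu)=\mu$. By lemma \ref{lemm discs}, there is $\epsilon_0\leq|\pi_K|$ such that $\tilde\mu$ is defined over $\Lambda_{K,\epsilon_0}$.

\subsection{An estimate for the Sen operator}
Let $P_j(X)=\prod_{|k|\leq j}(X-k)$.

\begin{prop}\label{prop estimate}
For all $n$, $r$ and $R>1$, there exist $n'\geq n$, $0<r'\leq r$ and $c>0$ such that
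\[
\|P_j(\Theta)f\|_{n',r'}\leq cR^{-j}\|f\|_{n,r}\qquad\text{for all }j\geq0\text{ and }f\in\cA_{n,r}.
\]
\end{prop}
\begin{proof}
We may assume that $R$ is a power of $p$. The constants $c_i$ below do not depend on $f$, $j$ or $k$. We start with $f\in A_{n,r_0}$ of norm $\leq1$.

\emph{Step 1: the flow of $\tilde\mu$.} Let $D\in\Lambda_{K,\epsilon_0}\otimes\fg$ be the derivative of $\tilde\mu$. It is a $\G_K$-invariant lift of $\Theta$, that is, an orientation in the sense of \cite{GPP26}. Its coordinates are $\Gamma_n$-analytic. So $D$ is a bounded operator on the $\Gamma_n$-analytic vectors of $\Lambda_{K,\epsilon_0}^{H_K}$, and it commutes with $\Gamma_n$. Put $f_k=\binom{D}{k}f$. We have $\|O_{f_k}\|_{\epsilon_0}\leq c_0^{k+1}$.

Since $D$ is congruent modulo $t$ to the image of $\tilde\Theta$, lemma \ref{lemm lift} shows that $f_k\in t^k\Bdrplus$. The same is then true of the coefficients of $O_{f_k}$. By lemma \ref{lemm discs},
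\begin{equation}\label{eq fk}
\|O_{f_k}\|_\epsilon\leq c_0(c_0\epsilon/\epsilon_0)^k\qquad\text{for }\epsilon\leq\epsilon_0,
\end{equation}
and this remains true in $\Lambda_{L,\epsilon}$ for every $L\supset K$.

Because $D$ commutes with $\Gamma_n$, the function $O_{Df}(x)$ is the derivative at $v=0$ of $O_f(\exp(vD)x)$. Iterating, we get the following identity of germs at $(x,z)=(1,1)$:
\begin{equation}\label{eq flow}
O_f(\tilde\mu(z)x)=\sum_{k\geq0}(z-1)^kO_{f_k}(x).
\end{equation}

\emph{Step 2: the estimate on a small disc.} The group $G(\Qpbar)$ is dense in $G(\Cp)$. We can thus write $\mu=\gamma\mu_0\gamma^{-1}$, with $\gamma$ as close to $1$ as we wish and $\mu_0$ defined over a finite extension $E$ of $\Qp$. We take $E$ large enough for $L=EF$ to contain $K$. Let $\Theta_0\in E\otimes\fg$ be the derivative of $\mu_0$, and put
\[
\beta(x,z)=\tilde\mu(z)^{-1}x\mu_0(z)=1+\tilde\mu(z)^{-1}\big((x-1)\mu_0(z)+\mu_0(z)-\tilde\mu(z)\big).
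\]
Let $C_R$ be the annulus $R^{-1}\leq|z|\leq R$. Choose first $n'$ large, then $\gamma\in G_{n'}(\Cp)$ close to $1$, and then $\epsilon<|\pi_L|$ small. By lemma \ref{lemm discs} (2), we can arrange that $\|\beta-1\|_\epsilon\leq p^{-n}$ on $G_{n'}\times C_R$, and that $Rc_0\epsilon<\epsilon_0$. By \eqref{eq fk}, the series
\[
\Psi(x,z)=\sum_{k\geq0}(z-1)^kO_{f_k}(\beta(x,z))
\]
converges in $\OO(G_{n'}\times C_R)\hat\otimes\Lambda_{L,\epsilon}$, and its norm is at most some $c_1$. So $\Psi=\sum_{m\in\Z}\Psi_m(x)z^m$, with $\|\Psi_m\|_\epsilon\leq c_1R^{-|m|}$.

By \eqref{eq flow}, the germ of $\Psi$ at $(1,1)$ is $O_f(x\mu_0(z))$. Let $y\in\OO(G_{n'})\hat\otimes\cB_L^{[0,r_0]}$ be the orbit function of $P_j(\Theta_0)f$. Applying $P_j(z\frac{d}{dz})$ at $z=1$, we find that $y=\sum_{|m|>j}P_j(m)\Psi_m$. Hence
\begin{equation}\label{eq small}
\|y\|_\epsilon\leq c_1R^{-j}.
\end{equation}

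\emph{Step 3: spreading the estimate.} The operator $\phi_q$ on the rings $\cB_L^I$ is $E$-linear, so it commutes with $\Theta_0$. Thus $y_i=\phi_q^i(y)$ is the orbit function of $P_j(\Theta_0)\phi_q^i(f)$, and it satisfies \eqref{eq small} for all $i\geq0$. Apply the convexity of lemma \ref{lemm discs} at the radii $\epsilon<|\pi_L|<|\pi_L|^{1/q}$. We get some $\kappa\in\,]0,1[$, depending only on these radii, such that
\[
|y_{i+1}|_{r_0}\leq c_2\|y_{i+1}\|_\epsilon^\kappa\,|y_{i+1}|_{qr_0}^{1-\kappa}\leq c_2(c_1R^{-j})^\kappa\,|y_i|_{r_0}^{1-\kappa}.
\]
Since $\Theta_0$ is bounded, we have $|y_0|_{r_0}\leq c_3^{j+1}$. With $e_i=(1-\kappa)^i$, induction gives
\[
|y|_{r_0/q^i}=|y_i|_{r_0}\leq c_4\big(R^{e_i-1}c_3^{e_i}\big)^j.
\]
For $i$ large, independently of $j$, the right hand side is at most $c_4R^{-j/2}$.

We now extend scalars to $\Cp$. This proves the required estimate for $\Theta_0$ and $r=r_0$, with $R^{1/2}$ in place of $R$. Conjugating by powers of $\phi_q$ gives it for all $r$. Finally, $\gamma$ acts isometrically on $\cA_{n,r}$ and on $\cA_{n',r'}$, and it conjugates $\Theta_0$ to $\Theta$. Since $R$ is arbitrary, we are done.
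\end{proof}

\subsection{Integrating the action of the Lie algebra}
In what follows, $S$ denotes a product of copies of $\Gm$ and $\Ga$, with origin $o$. For $R$ a power of $p$, we let $S_R$ be the affinoid on which the coordinates $z_i^{\pm1}$ of the factors $\Gm$, and the coordinates $x_i$ of the factors $\Ga$, have absolute value $\leq R$. Morphisms are assumed to preserve origins.

\begin{defi}
A morphism of varieties $\lambda:S_{\Cp}\to G_{\Cp}$ is \emph{integrable} if for all $n$, $r$ and $R$, there exist $n'\geq n$ and $r'\leq r$ such that the germ at $o$ of the action of $\lambda(x)$ on $\cA_{n,r}$ extends to an analytic map $\hat\lambda$ from $S_R$ to the Banach space $\Hom(\cA_{n,r},\cA_{n',r'})$.
\end{defi}

The extension is unique. Integrable morphisms are stable under pointwise products and under composition with morphisms $S'\to S$.

\begin{lemm}\label{lemm special}
Special cocharacters are integrable, and every $G(\Cp)$-conjugate of an integrable morphism is integrable.
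\end{lemm}
\begin{proof}
Newton interpolation at $0,1,-1,2,-2,\ldots$ gives the following identity of power series in $z-1$:
\[
z^X=1+\sum_{j\geq0}P_j(X)\left(\frac{(z-1)^{2j+1}}{(2j+1)!\,z^j}+\frac{(X-j-1)(z-1)^{2j+2}}{(2j+2)!\,z^{j+1}}\right).
\]
Substitute $X=\Theta$. On any given annulus, the terms in parentheses grow at most geometrically as operators on $\cA_{n,r}$. So $\mu$ is integrable by proposition \ref{prop estimate}.

If $\sigma$ acts on $F$ as $\phi^m$, then $\sigma\otimes\phi^m$ is a semilinear isometry from $\cA_{n,r}$ onto $\cA_{n,p^mr}$ which commutes with $\fg$. Hence $\lambda=\sigma(\mu)$ is integrable. For $\xi\in\Cp\otimes\fg$, the identities
\[
\hat\lambda(z)\hat\lambda(z^{-1})=1,\qquad\hat\lambda(z)\circ\xi=\Ad(\lambda(z))(\xi)\circ\hat\lambda(z)
\]
hold near $z=1$, hence for all $z$. If $\lambda'$ is integrable, it follows that $x\mapsto\hat\lambda(z)\hat{\lambda'}(x)\hat\lambda(z^{-1})$ has the Taylor series at $o$ which is required for $\lambda(z)\lambda'\lambda(z)^{-1}$ to be integrable. We conclude by lemma \ref{lemm generate}.
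\end{proof}

\begin{prop}\label{prop chart}
There is an integrable open immersion $S=T\times\Ga^m\to G$, defined over $\Qpbar$, which is equivariant for left multiplication by $T$.
\end{prop}
\begin{proof}
Let $\xi\in\Qpbar\otimes\fg$ have nonzero weight $\alpha$ under $T$. We first show that $x\mapsto\exp(x\xi)$ is integrable. By lemma \ref{lemm generate}, there is a special cocharacter $\lambda$ of $T$ with $k=\langle\alpha,\lambda\rangle\neq0$. For $c\in\Q_p^\times$ and $u=\exp(c\xi)$, the morphism
\[
z\mapsto\lambda(z)\cdot u\lambda(z)^{-1}u^{-1}=\exp(c(z^k-1)\xi)
\]
is integrable by lemma \ref{lemm special}. Given $R$, take $|c|$ so large that $z=(1+x/c)^{1/k}$ is analytic on the disc $|x|\leq R$, with $|z|=1$. Substituting this value of $z$ gives the required extension to the disc.

For a root $\alpha$ of $M$, with root subgroups $u_{\pm\alpha}$, we have $\alpha^\vee(z)=w(z)w(1)^{-1}$, where $w(z)=u_\alpha(z)u_{-\alpha}(-z^{-1})u_\alpha(z)$. So $\alpha^\vee$ is a product of conjugates of $u_\alpha(z-1)$ and of $u_{-\alpha}(1-z^{-1})$, and it is integrable. By lemma \ref{lemm isogeny}, the inclusion $T\to G$ is integrable.

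Let $U$ be the unipotent radical of a Borel subgroup of $G$ containing $T$, and let $U'$ be the unipotent radical of the opposite Borel subgroup of $M$. The product map $T\times U\times U'\to G$ is an open immersion, and $U'$ is a product of root subgroups. It remains to find an integrable isomorphism from an affine space onto $U$.

Let $N$ be the unipotent radical of $G$. The weights of $T$ on $U/[U,U]$ are simple roots of $M$ or lowest weights of the representation $N/[N,N]$ of $M$. None of them is zero, since $G$ is generated by tori and so has no quotient $\Ga$. Hence $U$ is generated by subgroups $\exp(x\xi)$ as above.

Consider the iterated commutators $x\mapsto[g_1,[g_2,\ldots[g_{k-1},\exp(x\xi)]\ldots]]$, with $g_i\in U(\Qpbar)$. They are products of conjugates of $\exp(\pm x\xi)$, so they are integrable. They induce linear maps to the $k$-th graded piece of the lower central series of $U$, and the images of these maps span it. Choose among them a basis of each graded piece. The product of the chosen morphisms is the isomorphism we want.
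\end{proof}

\subsection{Expansion in periods}
Take $T$ containing the image of $\nu$. Let $E/\Qp$ be a finite extension over which $T$ splits and the open immersion of proposition \ref{prop chart} is defined, and let $L=EF$. We view $S$ as an open subset of $G_L$, and the $S_R$ as affinoids over $L$. We write $\cB^I$ for $\cB_L^I=L\otimes_F\Bt^I$, with $\G_K$ acting on the second factor. We take $a$ in \eqref{eq period} divisible by $[E_0:\Qp]$, so that $\phi_q(Q)=\nu(p)Q$. If $\Phi\in\OO(S_R)$, we let $\Phi^{\phi_q}$ be the series obtained by applying $\phi_q$ to its coefficients.

The Zariski closure of $Q$ in $G_L$ is stable under right translation by $\Gamma_K$, so it is $G_L$. Hence $Q$ and $Q^{-1}$ are points of $S$ over $\Frac(\cB^{[0,+\infty[})$. Let $\delta\in t\cB^{[0,+\infty[}$ be a nonzero common denominator of their coordinates $x_i$ and $z_i^{\pm1}$. By (R2), there is an interval $I=[s_1,s_2]$ as in lemma \ref{lemm invariants} such that $\delta$ is a unit of $\cB^I$. Fix $s\in I$. Choose $R_0$ greater than the norms in $\cB^I$ of these coordinates, and then $R\geq R_0$ such that
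\begin{equation}\label{eq R}
\nu(p)S_{R_0}\subset S_R\qquad\text{and}\qquad R>R_0|\delta|_s/|\delta|_{s/q}.
\end{equation}

\begin{lemm}\label{lemm injective}
The map $\OO(S_{R_0})\to\cB^I$ given by $\Phi\mapsto\Phi(Q)$ is injective.
\end{lemm}
\begin{proof}
If $\Phi(Q)=0$, then $\Phi(Qg)=0$ for all $g\in\Gamma_K$. Extend scalars to the completion of $\Frac(\cB^I)$ for $|\cdot|_s$. Since $\Gamma_K$ is open in $G(\Qp)$, the Taylor series of $\Phi$ at the point $Q$ vanishes. As $S_{R_0}$ is smooth and geometrically connected, $\Phi=0$.
\end{proof}

\begin{prop}\label{prop Phi}
For every $n$, there exist $r\geq s_2$ and a bounded $F$-linear map $f\mapsto\Phi_f$ from $A_{n,r}$ to $\OO(S_R)$, such that $f=\Phi_f(Q)$ in $\cB^I$ and
\begin{equation}\label{eq functional}
\Phi_{\phi_q(f)}(x)=\Phi_f^{\phi_q}(\nu(p)x)\qquad\text{on }S_{R_0}.
\end{equation}
\end{prop}
\begin{proof}
The variety $S\cap S^{-1}$ is connected. We can thus choose $R_1\geq R$ such that $S_{R_0}\cap S_{R_0}^{-1}$ lies in the connected component of $1$ in $S_{R_1}\cap S_{R_1}^{-1}$.

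The product map $S\times S\to G$ is integrable. Applying a continuous $L$-linear retraction of $\Cp$ onto $L$, we obtain a bounded map
\[
A_{n,r}\to\OO(S_{R_1}\times S_{R_1})\hat\otimes_FA_{n',r'},\qquad f\mapsto\cF_f,
\]
such that $\cF_f(y,x)=yx\cdot f$ near $(1,1)$. Since $S$ is defined over $E$, we can conjugate by a power of $\phi_q$ and assume that $r'\geq s_2$. By analytic continuation, we have $\cF_f(x^{-1},x)=f$ on $S_{R_0}\cap S_{R_0}^{-1}$. Likewise $g(\cF_f(y,x))=\cF_f(gy,x)$ for $g$ in an open subgroup of $\Gamma_K$ small enough to preserve $S_{R_1}$.

Put $\Phi_f(x)=\cF_f(Q^{-1},x)$. This is a series with coefficients in $\cB^I$. Since $g(Q^{-1})=g^{-1}Q^{-1}$, these coefficients are fixed by an open subgroup of $\G_K$. They lie in $L$ by lemma \ref{lemm invariants}. Moreover $\Phi_f(Q)=\cF_f(Q^{-1},Q)=f$.

To prove \eqref{eq functional}, we carry the identity $f=\Phi_f(Q)$ over from the radius $s$ to the radius $s/q$. Let $\Sigma_k$ be the sum of the terms of $\Phi_f$ of degree $\leq k$, where the degree of a monomial is the sum of the absolute values of its exponents. The element $y_k=\delta^k(f-\Sigma_k(Q))$ belongs to $\cB^{[0,r]}$. By (R1),
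\[
|y_k|_{s/q}\leq|y_k|_s\leq\|\Phi_f\|\cdot(|\delta|_sR_0/R)^k.
\]
It follows from \eqref{eq R} that $|f-\Sigma_k(Q)|_{s/q}\to0$. Applying $\phi_q$, we see that $\Sigma_k^{\phi_q}(\nu(p)Q)$ tends to $\phi_q(f)$ for $|\cdot|_s$. Hence $\phi_q(f)=\Phi_f^{\phi_q}(\nu(p)Q)$, and lemma \ref{lemm injective} gives \eqref{eq functional}.
\end{proof}

\begin{prop}\label{prop expansion}
Let $n$ and $r$ be as in proposition \ref{prop Phi}. Every $f\in A_{n,r}$ is the sum in $\Bt^{[0,s]}$ of a series $\sum_{m\geq0}f^{(m)}$, where $f^{(m)}\in\Bt_{\rig,K}^+$ is finite and pure of slope $m/a$. Moreover, $|f-\sum_{m'<m}f^{(m')}|_{s'}=O(s'^{\,m/a})$ as $s'\to0$.
\end{prop}
\begin{proof}
We work on $S_{R_0}$. Grouping monomials, write $\Phi_f=\sum_{m\in\Z}\Phi_{f,m}$, with $\Phi_{f,m}(\nu(z)x)=z^m\Phi_{f,m}(x)$. The norm of $\Phi_f$ is the largest of the norms of the $\Phi_{f,m}$, and these tend to $0$. By \eqref{eq functional},
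\begin{equation}\label{eq graded}
\Phi_{\phi_q^k(f),m}=p^{km}\,\Phi_{f,m}^{\phi_q^k}\qquad\text{for }k\geq0.
\end{equation}
The left hand side is bounded as $k$ varies, so $\Phi_{f,m}=0$ for $m<0$. Let $A^m\subset A_{n,r}$ be the closed subspace defined by $\Phi_{f,m'}=0$ for all $m'<m$. We have $A^0=A_{n,r}$.

Let $f\in A^m$. By \eqref{eq graded}, there is a constant $c$ such that
\begin{equation}\label{eq decay}
|p^{-km}\phi_q^k(f)|_s\leq c\|f\|_{n,r}\qquad\text{for }k\geq0.
\end{equation}
As $l\to+\infty$, the isometries $\phi_q^{l!}$ of $L$ tend pointwise to the identity. So for each $b\geq0$, the sequence $p^{-km}\phi_q^k(f)$, with $k=l!-b$, converges for $|\cdot|_s$ to $\Phi_{f,m}^{\phi_q^{-b}}(Q)$. It follows that $p^{-l!m}\phi_q^{l!}(f)$ converges for every norm $|\cdot|_{q^bs}$. Its limit $e_m(f)$ lies in $\Bt_{\rig,K}^+$, and it satisfies
\begin{equation}\label{eq growth}
e_m(f)=\Phi_{f,m}(Q)\text{ in }\cB^I,\qquad|e_m(f)|_{q^bs}\leq cp^{bm}\|f\|_{n,r}.
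\end{equation}
The map $e_m$ is continuous, and its kernel is $A^{m+1}$. If $A^m$ is stable under $\Gamma_n$, then $e_m$ is equivariant, being a limit of equivariant maps, and $A^{m+1}$ is stable. By induction this holds for all $m$.

Thus $e_m(f)$ is $\Gamma_n$-analytic, and $u(e_m(f))=e_m(uf)$ has order $\leq m/a$ for all $u\in U(\fg)$, by \eqref{eq growth}. By theorem \ref{theoA}, $e_m(f)$ is finite and generates an isocrystal. By lemma \ref{lemm injective} we have $\Phi_{e_m(f)}=\Phi_{f,m}$. Hence $e_m(f)\in A^m$ and $f-e_m(f)\in A^{m+1}$. By \eqref{eq decay} and \eqref{eq growth}, the elements $p^{-km}\phi_q^k(e_m(f))$, for $k\in\Z$, are bounded for $|\cdot|_s$. So $e_m(f)$ is pure of slope $m/a$.

For $f\in A_{n,r}$, define inductively $f^{(m)}=e_m(f-\sum_{m'<m}f^{(m')})$. Then $f^{(m)}=\Phi_{f,m}(Q)$, so the series converges to $f$ for $|\cdot|_s$. The remainder $f-\sum_{m'<m}f^{(m')}$ lies in $A^m$, and \eqref{eq decay} gives the last estimate.
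\end{proof}

\begin{proof}[Proof of theorem \ref{theoC}]
There is a finite extension $K'$ of $KF$, and an extension of $K'$ as in this section, which contains $K_\infty$. The vector $f$ is locally analytic for this larger extension. Applying proposition \ref{prop expansion} to $\phi_q^k(f)$ for $k\gg0$ gives the series and the estimates. If $f\in(\Bt_{\rig,K}^+)^{\la}$, then the same $n$ works for every interval, and we can apply the proposition to $\phi_q^{-k}(f)$ for all $k$. This gives convergence in every $\Bt^{[0,q^ks]}$.

A nonzero element which is pure of slope $h$ is not $o(s^h)$. So the estimates determine the $f_h$ among all pure elements of $\Btrigplus$. Since $H_K$ fixes $f$ and preserves purity and the norms, it fixes each $f_h$. Finally, $f_h$ is finite under the image of $\G_{K'}$, which is open in $\Gamma_K$, so it is finite.
\end{proof}

\section{Applications to the role of the cyclotomic extension}

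In this section $K$ is finite over $\Qp$.

\subsection{Existence of nonconstant vectors}
\begin{coro}\label{coro criterion}
Let $K_\infty/K$ be totally ramified and of crystalline type, and let $r>0$. Then $(\Bt_K^{[0,r]})^{\la}\neq K_0$ if and only if $\D_{\crys}^+(U)$ has a positive slope for some representation $U$ of $\Gamma_K$.
\end{coro}
\begin{proof}
Theorem \ref{theoA} gives $\PP_0(\Qp)=K_0$, so that $f_0\in K_0$ in theorem \ref{theoC}. There is therefore a nonconstant $f$ if and only if $\Bt_{\rig,K}^+$ contains a nonzero finite vector which is pure of positive slope. Such vectors are the coordinates of the elements of positive slope of the spaces $\D_{\crys}^+(U)$.
\end{proof}

\begin{rema}
If $K_\infty$ is cut out by a crystalline representation whose Frobenius slopes are all zero, then $\nu$ is trivial in \eqref{eq period}, and the expansion reduces to $f_0$. This is the case for the anticyclotomic extension. It is also the case, up to a finite extension, for the projective $p$-power division tower of a supersingular abelian variety with good reduction.
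\end{rema}

\subsection{Abelian extensions}
\begin{proof}[Proof of theorem \ref{theoD} (1)]
By local class field theory, $K_\infty$ lies in a Lubin-Tate extension, so it is of crystalline type. Suppose that $(\Bt_K^{[0,r]})^{\la}\neq K_0$. Then $\Bt_{\rig,K}^+$ contains an irreducible representation $U$ of $\Gamma_K$ whose elements are pure of some slope $h>0$. The algebra $\Qp[\Gamma_K]$ acts on $U$ through a field $E$, and $\dim_EU=1$.

The $E\otimes K_0$-module $\D_{\crys}^+(U^*)$ is nonzero, and it is free because it has a bijective Frobenius. Hence $U$ is crystalline, and $\D_{\crys}(U^*)$ is free of rank $1$ and isoclinic of slope $h$. It follows that $\det U$ is an unramified twist of $\chi_{\cycl}^k$, where $k=h\dim U>0$. Over a finite extension $K'$ of $K$, we can write $\det U=(\eta\chi_{\cycl})^k$, where $\eta$ is unramified and $\eta\chi_{\cycl}$ has torsion-free image. Then $K'K_\infty$ contains the extension cut out by $\eta\chi_{\cycl}$.

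Conversely, suppose that $\eta\chi_{\cycl}$ is trivial on $H_{K'}=H_K\cap\G_{K'}$. Let $c\in\OO_F^\times$ be a period of $\eta$. Then $ct$ is finite and fixed by $H_{K'}$. The product of its conjugates under $H_K/H_{K'}$ is a nonconstant finite vector of $\Bt_{\rig,K}^+$.
\end{proof}

\subsection{A semisimple example}
\begin{proof}[Proof of theorem \ref{theoD} (2)]
Let $D=\Qp e_1\oplus\Qp e_2\oplus\Qp e_3$, with $\phi=\mathrm{diag}(p,1,p^{-1})$. Give $D$ the filtration with jumps $-2,0,2$ such that
\[
\Fil^0D=\langle e_1,e_2+e_3\rangle,\qquad\Fil^2D=\langle e_1+e_2+e_3\rangle.
\]
We have $t_H(D)=t_N(D)=0$. The proper nonzero $\phi$-stable subspaces are spanned by some of the $e_i$. For $\langle e_1\rangle$ we have $t_H=0$ and $t_N=1$. For the five others, $t_H=-2$ and $t_N\geq-1$. By \cite{CF00}, $D=\D_{\crys}(W)$ for a crystalline representation $W$ of $\G_{\Qp}$, and $\det W$ is trivial.

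The slopes are distinct, so the same strict inequalities hold over every finite extension of $\Qp$. Thus $W$ is irreducible under every open subgroup. Its endomorphisms form a division algebra of diagonal matrices with entries in $\Qp$, so they are scalars. The Lie algebra of the image of $\G_{\Qp}$ is therefore absolutely irreducible and traceless, hence semisimple. No open subgroup of the image has an infinite abelian quotient.

Let $K_\infty$ be the extension cut out by $W$, and let $K$ be its maximal unramified subextension. By the above, $K/\Qp$ is finite, and $K_\infty$ contains no twisted cyclotomic extension, even after a finite extension of $K$. The coordinates of $e_1\in\B_{\crys}\otimes W$ lie in
\[
\B_{\crys}^{\phi=p}\cap\Bdrplus=t\,\Fil^{-1}\B_e=(\Btrigplus)^{\phi=p}.
\]
They are finite, fixed by $H_K$, and not all zero. They give nonconstant locally analytic vectors in every $\Bt_K^I$.
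\end{proof}

\subsection{Remarks on the hypotheses}\label{sub limits}
\begin{rema}
In theorem \ref{theoA} one has to bound the order of all the derivatives. In the cyclotomic case, $[\epsilon]$ is pro-analytic of order $0$ and is not finite. Its derivatives are polynomials in $t$, of unbounded degree, times $[\epsilon]$.
\end{rema}

\begin{rema}
Theorem \ref{theoC} does not extend to semistable representations. For the extension $\Qp(\mu_{p^\infty},p^{1/p^\infty})$, the element $[\tilde p]$ is locally analytic in every $\Bt^{[0,r]}$. As $|[\tilde p]|_s=p^{-r_0/s}$ is $o(s^h)$ for all $h$, its expansion would be zero.
\end{rema}

\begin{rema}
The equality $(\Bt_{\rig,K}^\dagger)^{\la}=(\Bt_{\rig,K}^+)^{\la}$, proved in \cite{Poy22} in the cyclotomic and analytic Lubin-Tate cases, can fail for extensions of crystalline type. Let $v=1+p^2$ and $K_\infty=\Qp(\mu_{p^\infty},v^{1/p^\infty})$, and let $\ell=\log[\tilde v]$. The vector $\ell$ is finite, and $\theta\circ\iota_n(\ell)=p^{-n}\log v$. The product
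\[
\vartheta=\prod_{n\geq0}\left(1-\frac{p^n\ell}{\log v}\right)
\]
converges to a locally analytic vector of $\Bt_{\rig,K}^+$, and $\theta\circ\iota_n(\vartheta)=0$ exactly when $n\geq0$. By (R3), $\vartheta/t$ is a locally analytic vector of $\Bt_{\rig,K}^{\dagger,r_0}$ which does not belong to $\Btrigplus$.
\end{rema}

\end{document}
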